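\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\sa{{\mathsf a}}
\def\tD{\tilde{D}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\def\Sym{\mathrm{Sym}}
\def\Sec{\mathrm{Sec}}
\def\IJ{\mathrm{IJ}}
\def\JJ{\mathrm{J}}
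\def\AJ{\mathrm{AJ}}
\def\Ob{\mathrm{Ob}}
\def\pr{\mathrm{pr}}
\def\ch{\mathrm{ch}}
\def\tr{\mathrm{tr}}
\def\ad{\mathrm{ad}\,}
\def\lct{\mathrm{lct}}

\title[Sections of quartic del Pezzo fibrations]{The Kodaira dimension of spaces of sections of quartic del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A family of curves on a rationally connected threefold maps to the intermediate Jacobian, and one would like to know how much of its birational geometry this Abel--Jacobi map captures. In the best case it is the maximal rationally connected (MRC) fibration. For sections of del Pezzo fibrations, the following is known:
\begin{itemize}
\item it is the MRC fibration for sufficiently positive sections of quadric surface bundles \cite{HT12}, and of their blow-ups along a four-section \cite{Tan};
\item its Stein factorization stabilizes when the fibers have degree at least three \cite{LT};
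\item an obstruction of Voisin \cite{Voi} can prevent it from being the MRC fibration \cite{LT}.
\end{itemize}
Hassett and Tschinkel \cite{HT14} studied quartic del Pezzo fibrations of small height. Their main result, completed in \cite{HTembed}, concerns the generic fibration of height $12$. For $n\le 7$ it has a family of sections parametrized by $\Sym^n(C)$, where $C$ is a tetragonal curve of genus seven.

We extend this description to all $n$, and determine what replaces it for every larger height. We work over $\bC$. A \emph{fibration} $\pi:\cX\ra\bP^1$ has smooth total space of Picard rank two, and each of its fibers is an intersection of two quadrics in $\bP^4$ that is smooth or has a single node. Its height is the even integer $h=\deg c_1(\omega_\pi)^3$. For each $h\ge12$ the fibrations with maximal monodromy form an irreducible family \cite{HKT}, to which the words `very general' refer. Let $\Sec_d$ be the space of sections $\sigma$ with $\deg\sigma^*\omega_\pi^{-1}=d$.

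\begin{theo}\label{theo:main}
Let $\pi:\cX\ra\bP^1$ be a fibration of height $h\ge12$, and $\Sigma$ an irreducible component of $\Sec_d$. Assume one of the following:
\begin{itemize}
\item[(a)] $h=12$, with $\cX$ and $d$ arbitrary;
\item[(b)] $\cX$ is very general, with $d$ arbitrary;
\item[(c)] $\cX$ is arbitrary, and $d$ exceeds a bound depending on $\cX$.
\end{itemize}
Then $\dim\Sigma=d+2$, and we have:
\begin{enumerate}
\item if $h=12$ then $\Sigma$ is the only component of $\Sec_d$ and is birational to $\Sym^{d+2}(C)$, where $C$ is a tetragonal curve of genus seven with $\JJ(C)\simeq\IJ(\cX)$;
\item if $h=14$ then $\kappa(\Sigma)=\dim\AJ(\Sigma)$, and the components of the general fiber of the Abel--Jacobi map $\AJ$ have Kodaira dimension zero;
\item if $h\ge16$ then $\Sigma$ is of general type.
\end{enumerate}
In case {\rm(c)} the map $\AJ:\Sigma\dashrightarrow\IJ(\cX)$ is dominant, so $\kappa(\Sigma)=9$ in {\rm(2)}.
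\end{theo}

For $h=12$ and $d\ge5$ the MRC quotient is therefore $\IJ(\cX)$. For $h=14$ the Stein factorization of $\AJ$ is instead the Iitaka fibration. For $h\ge14$ the variety $\Sigma$ is not even uniruled, so its MRC quotient has dimension $d+2$. For all these fibrations, this gives a negative answer to the question in \cite{LT} of whether the MRC quotients stabilize. We do not count the components of $\Sec_d$ when $h\ge14$, nor compute the bound in (c).

We regard a section as a module over a quaternion order on a ruled surface, and compute the canonical class of the moduli space of such modules \cite{HS}. The link between pencils of quadrics, Clifford modules and parabolic bundles is well known \cite{Kuz,ABB,Cas}. Our model is the theory of sheaves on surfaces: generic smoothness for large $c_2$ and elementary transformations (see \cite{HL}), and the work of Li \cite{Li} and Yamada \cite{Yam} on Kodaira dimension. Related results are the non-uniruledness of certain spaces of rational curves on cubic fourfolds \cite{dJS}, and the Fano property of Abel--Jacobi fibers for stable objects on cubic threefolds \cite{LLPZ}.

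The main difficulty is that the moduli space may be singular. It is smooth when $\cX$ is very general (Section~\ref{sect:vg}). For arbitrary $\cX$ and large $d$, we show that the singularities are canonical when $h=14,16$ (Section~\ref{sect:sing}), and that they have a small effect on the canonical class when $h\ge18$ (Section~\ref{sect:larger}).

\section{Basic properties of modules over quaternion orders}
\label{sect:orders}

Let $S$ be a smooth projective rational surface with canonical class $K$. Let $D=\{f=0\}\subset S$ be a smooth connected curve, and $\tD\ra D$ a connected \'etale double cover with involution $\iota$. Put
$$H=2K+D,\qquad c=h^0(\cO_S(H)).$$
Let $A$ be a maximal order in a quaternion algebra over $\bC(S)$ with ramification $\tD\ra D$. This is a division algebra. By \cite{AM}, $A$ is locally generated by anticommuting elements $i,j$, with $i^2$ a unit and $j^2$ an equation of $D$. The two-sided ideal $J=Aj$ satisfies
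$$J^2=A(-D),\qquad A/J=\cO_{\tD},\qquad A^\vee=J(D),$$
the last via the reduced trace. The left and right actions of $\cO_{\tD}$ on $J/J^2$ differ by $\iota$.

A \emph{module} is a torsion-free right $A$-module $E$ of rank four over $\cO_S$. Its double dual is locally projective. It is in fact locally free of rank one, because $\tD$ is connected. If $E$ is locally free, write
$$\cEnd_A(E)=\cO_S\oplus W,\qquad \cHom_A(E,EJ)=\cO_S(-D)\oplus W',$$
where $W$ and $W'$ are the traceless parts. Locally $W=\langle i,j,ij\rangle$ and $W'=\langle fi,j,ij\rangle$. Hence $\det W=\cO_S(-D)$ and $W^\vee=W'(D)$.

For any module $E$, Serre duality identifies $\Ext^2_A(E,E)^\vee$ with the space $\Hom_A(E,EJ(K+D))$ of \emph{Higgs fields}. These are traceless, since their traces lie in $H^0(\cO_S(K))=0$.

\begin{prop}\label{prop:higgs}
A nonzero Higgs field $\phi$ satisfies $\phi^2=fs$ with $0\ne s\in H^0(\cO_S(H))$, and $\bC(S)(\sqrt{fs})$ splits $A$. We have $\dim\Ext^2_A(E,E)\le c$.

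Let $E$ be locally free and $G$ a divisor. The same statements, with $H+2G$ in place of $H$, hold for
$$H^0(W'(K+D+G))=H^2(W(-G))^\vee.$$
Moreover $h^0(W(G))\le h^0(\cO_S(2G))$, and $H^0(W)=0$.
\end{prop}

\begin{proof}
A nonzero traceless element of a quaternion division algebra has nonzero scalar square and generates a splitting field. The square is divisible by $f$ if the element maps $E$ to $EJ$. Thus $\phi\mapsto s$ and $\phi\mapsto\phi^2$ are quadratic maps without nontrivial zeros, which bounds the dimensions. A nonzero section of $W$ would have constant square, and would give a zero divisor.
\end{proof}

Modules with fixed Hilbert polynomial have a projective coarse moduli scheme $M$, and a Severi--Brauer scheme over $M$ carries a universal module $\cE$ \cite[\S2]{HS}. Tangent and obstruction spaces are $\Ext^1_A(E,E)$ and $\Ext^2_A(E,E)$ \cite[\S3]{HS}. Put $n=1-\chi(E,E)$, which is $-\chi(W)$ if $E$ is locally free. Near $E$, the scheme $M$ is cut out by $c$ equations in a smooth variety of dimension $n+c$. It is smooth of dimension $n$ at modules without nonzero Higgs fields.

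The perfect complexes
$$\cW=R\cHom_A(\cE,\cE),\qquad \cW'=R\cHom_A(\cE,\cE\otimes_AJ)$$
descend to $S\times M$, and $\cW^\vee\simeq\cW'(D)$. Let $\pr$ be the projection to $M$. Locally, $R\pr_*\cW$ is the sum of $\cO_M$ and a complex of bundles $F^1\ra F^2$ whose transpose has cokernel $\Omega^1_M$. Put $\Ob=R^2\pr_*\cW$. Its zeroth Fitting ideal is then the $n$th Fitting ideal of $\Omega^1_M$.

Let $T\ra M$ be a morphism from a smooth projective variety. Write $\lambda(-)=c_1(R\pr_*(-))\in\Pic(T)_\bQ$, and
$$\cK=\lambda(\cW),\qquad \mu(G)=\lambda(\cW)-\lambda(\cW(G)).$$
Where $\Ob=0$, the class $\cK$ is the pullback of $K_M$.

Let $\cL=\cE\otimes^L_AA/J$, a perfect complex of rank one on $\tD\times T$. The cones $\cC_0$ of $\cW'\ra\cW$ and $\cC_1$ of $\cW(-D)\ra\cW'$ are the direct images of
$$\cL^\vee\otimes\cL\quad\text{and}\quad\cL^\vee\otimes\iota^*\cL\otimes N_0,$$
for a fixed line bundle $N_0$ on $\tD$. The determinant $\cN$ of the second complex defines a morphism
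$$\sa:T\ra\Pic(\tD).$$
For $E$ locally free, $\sa(E)$ is the line bundle $W'/W(-D)$ on $\tD$.

\begin{prop}\label{prop:canonical}
The map $\mu$ is additive, and
$$4\cK=\mu(H)+\theta,$$
where $\theta$ is the pullback by $\sa$ of an ample $\bQ$-divisor.
\end{prop}

\begin{proof}
Passing to the Severi--Brauer scheme, we may assume that $\cE$ exists on $S\times T$. Since $c_1(\cL^\vee\otimes\cL)=0$, the terms of $\ch(\cC_0)$ of degree at most two are pulled back from $S$. By duality, so is $c_1(\cW)$. Grothendieck--Riemann--Roch gives $\mu(G)=-\pr_*(\ch_2(\cW)G)$. It also shows that $\mu$ is unchanged if we replace $\cW$ by $\cW'$, or twist it by a line bundle from $S$.

By relative duality,
$$-\cK=\lambda(\cW'(K+D))=\cK-\lambda(\cC_0)-\mu(K+D).$$
Also $\lambda(\cC_0)+\lambda(\cC_1)=-\mu(D)$. Together these give
$$4\cK=\mu(H)+\lambda(\cC_0)-\lambda(\cC_1).$$
Write $\ch(\cL)=e^{c_1(\cL)}(1+z+\cdots)$, with $z$ of codimension two. As $z$ and $\iota^*z$ have the same direct image in $T$, we find $\lambda(\cC_0)-\lambda(\cC_1)=-\lambda(\cN)$.

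Let $\cP$ be a Poincar\'e bundle normalized at $x\in\tD$. Then $\cN=\sa^*\cP\otimes\pr^*\cN_x$. Since $\cN_{\iota x}\simeq\cN_x^{-1}$, we have $\cN_x^{-2}\simeq\sa^*\cP_{\iota x}$. Finally, $\cP_{\iota x}$ is algebraically trivial, and $-\lambda(\cP)$ is numerically a theta divisor.
\end{proof}

\section{Sections of del Pezzo fibrations as modules}

Let $\pi$ be a fibration. Put $\cV=(\pi_*\omega_\pi^{-1})^\vee$, so that $\cX\subset\bP(\cV)$, and let $\cI\subset\Sym^2\cV^\vee$ be the rank two bundle of quadrics containing $\cX$. We have $\deg\cV=h/2=-\deg\cI$ \cite{HT14,HKT}. The ruled surface
$$p:F=\bP(\cI)\ra\bP^1$$
carries a quadratic form $\Sym^2\cV\ra\cO_F(1)$. Let $D\subset F$ be its discriminant. A quadric of rank at most three would force a fiber to have more than a single node. A singular point of $D$ would make the vertex of the corresponding quadric a singular point of $\cX$. So $D$ is smooth, and the rulings of the singular quadrics give an \'etale double cover $\tD\ra D$.

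The ten points in a general fiber of $\tD\ra\bP^1$ are the conic classes, and the differences of conjugate classes span the primitive Picard group over $\bQ$. Since $\cX$ has Picard rank two, the cover is nontrivial on each component of $D$. Any two curves of positive genus on $F$ meet, so $D$ and $\tD$ are connected.

Let $\zeta=c_1(\cO_F(1))$ and let $\gamma$ be the fiber class. Then $\zeta^2=h/2$, $D=5\zeta-h\gamma$ and $K=-2\zeta+(h/2-2)\gamma$. Hence
$$H=\zeta-4\gamma,\qquad H^2=h/2-8,\qquad g(D)=h-4.$$
Also $\dim\IJ(\cX)=h-5$ \cite{HT14}. Write $F=\bF_e$, let $\xi$ be a section with $\xi^2=-e$, and put $m=D\cdot\xi\ge0$. Then $h=10e+4m$ and $H\cdot\xi=2e+m-4$. For $h\ge12$, the divisor $H$ is therefore ample except in these cases:
$$\begin{array}{c|ccccc}
h&12&14&16&18&20\\ \hline
(e,m)&(0,3)&(1,1)&(0,4)&(1,2)&(2,0)\\
H&\xi-\gamma&\xi&\xi&\xi+\gamma&\xi+2\gamma
\end{array}$$
For very general $\cX$ we have $e\le1$, and $D$ is very general in its linear series \cite[\S10]{HKT}.

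\begin{prop}\label{prop:dictionary}
There is an order $A$ on $F$ as in Section~\ref{sect:orders}, and a family of locally free modules $E_\sigma$, $\sigma\in\Sec_d$, such that:
\begin{itemize}
\item $E_\sigma\simeq E_{\sigma'}$ only if $\sigma=\sigma'$;
\item $c_1(E_\sigma)$ depends only on $d$, and $n=d+2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B_0=\bigoplus_k(\wedge^{2k}\cV)(-k)$ and $B_1=\bigoplus_k(\wedge^{2k+1}\cV)(-k)$ be the even and odd parts of the Clifford algebra on $F$. A section $\sigma$ is an isotropic line subbundle $\Lambda\subset\cV$ of degree $-d$. It avoids the nodes of the fibers, hence the vertices of the quadrics. So $U=\Lambda^\perp/\Lambda$ is a quadratic bundle of rank three with discriminant $D$. Its even Clifford algebra $B_0(U)$ has the local form described in Section~\ref{sect:orders}, with ramification $\tD$.

Put $I_\sigma=B_0\Lambda\subset B_1$. Right multiplication by $B_0(\Lambda^\perp)$ factors through $B_0(U)$. Locally $\cV$ is the sum of $U$ and a hyperbolic plane, so $B_0$ is the algebra of $2\times2$ matrices over $B_0(U)$, and $I_\sigma$ is the module of columns. Thus $\cEnd_{B_0}(I_\sigma)\simeq B_0(U)$. Since $I_\sigma^{\oplus2}\simeq B_0$ locally, any two of the $I_\sigma$ are locally isomorphic. Fix a section $\sigma_0$, and define
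$$A=\cEnd_{B_0}(I_{\sigma_0}),\qquad E_\sigma=\cHom_{B_0}(I_{\sigma_0},I_\sigma).$$
Then $E_\sigma$ is locally free, $\cEnd_A(E_\sigma)=B_0(U)$, and $I_\sigma=E_\sigma\otimes_AI_{\sigma_0}$.

On the fiber of $p$ over $t$ we have $H^0(B_1)=\cV_t$. The sections of $I_\sigma$ there are the vectors $v$ with $v\Lambda_t=0$, that is, the line $\Lambda_t$. Its annihilator under $H^0(B_1)\otimes I_\sigma\ra B_1\otimes_{B_0}I_\sigma$ is again $\Lambda_t\subset\cV_t$. So the isomorphism class of $I_\sigma$ determines $\sigma$.

The bundle $I_\sigma$ is filtered with quotients $\Lambda\otimes\wedge^{2k}(\cV/\Lambda)(-k)$, so its first Chern class depends only on $d$. The same follows for $E_\sigma$, as $c_1(I_\sigma)-2c_1(E_\sigma)$ is independent of $\sigma$. Finally $W=(\wedge^2U)(-1)=U^\vee\otimes\det\cV(-2)$, and $[U^\vee]=[\cV^\vee]-[\Lambda^{-1}]-[\Lambda(-1)]$. Hence
$$-[Rp_*W]=[\cV^\vee]-[\Lambda^{-1}]-[\Lambda\otimes\cI].$$
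This has rank two and degree $d$, so $-\chi(W)=d+2$.
\end{proof}

Every component $\Sigma\subset\Sec_d$ has dimension at least $n=d+2$, and it injects into $M$. We obtain:

\begin{coro}\label{coro:birational}
If $H^2(W)=0$ for the general member of $\Sigma$, then $\Sigma$ has dimension $n$ and is birational to a component of $M$.
\end{coro}

\section{Obstructions on very general fibrations}
\label{sect:vg}

The next statement is analogous to a theorem of Beauville on Enriques surfaces \cite{Bea}. We degenerate the ramification curve, as in \cite{HKTconic}.

\begin{prop}\label{prop:vg}
Let $\cX$ be very general of height $h\ge14$. Then $A$ is not split by $\sqrt{fs}$ for any nonzero $s\in H^0(\cO_F(H))$. Consequently $M$ is smooth, and $\Ob=0$, for every Hilbert polynomial.
\end{prop}

\begin{proof}
Consider pairs $(f,\alpha)$ over an algebraically closed field $k\supset\bC$, with $f$ a nonzero section of $\cO(D)$ and $\alpha\in\mathrm{Br}(k(F))$. Call a pair \emph{good} if no $\sqrt{fs}$ splits $\alpha$.

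Suppose a pair is defined over a discrete valuation ring, and that at the generic point of the special fiber $f$ is a unit and $\alpha$ is unramified. If the special pair is good, so is the geometric generic pair. Indeed, after a finite extension we may scale a given $s$ to be a unit at that point. Then $\sqrt{fs}$ defines an \'etale extension of the local ring, and a splitting specializes.

Let $B=\{b=0\}$ be a smooth anticanonical curve, and choose $g\in H^0(\cO_F(H))$ with simple zeros on $B$. Let $\alpha_0$ be the Brauer class ramified only along $B$, with residue a nontrivial \'etale double cover $\eta$ \cite{AM}. We claim that $(b^2g,\alpha_0)$ is good. Suppose that $\sqrt{s/g}$ splits $\alpha_0$. We have $s|_B\neq0$, because $H\cdot\gamma=1<B\cdot\gamma$. Hence $\eta$ is the square class of $(s/g)|_B$, and this function has even divisor. The zeros of $g|_B$ are simple, and $s|_B$ has the same degree. So $s/g$ is constant on $B$, a contradiction.

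Let $g_1$ be a general section of the globally generated bundle $\cO_F(K+D)$, and let $k$ be the algebraic closure of $\bC((t))$. The pair $(b(bg+tg_1),\alpha_0)$ is then good over $k$, and its curve is nodal. Over $R=k[[u]]$ consider
$$\cD=\{b(bg+tg_1)+uf_1=0\}\subset F_R,$$
where $f_1$ has very general complex coefficients. This scheme is regular. Take an \'etale double cover of its special fiber that is $\eta$ on $B$ and trivial on the other component. It lifts to $\cD$. The Gysin sequence
$$H^2(F_R\setminus\cD,\bZ/2)\ra H^1(\cD,\bZ/2)\ra H^3(F_R,\bZ/2)=0$$
gives a Brauer class with this residue. It specializes to $\alpha_0$, since a Brauer class on a rational surface is determined by its residues.

The geometric generic fiber is thus a good pair, and the coefficients of its equation are algebraically independent over $\bQ$. A field isomorphism carries this equation to any complex equation with algebraically independent coefficients. Monodromy is transitive on the connected \'etale double covers of such a curve \cite[\S3]{HKT}, so we may match the double covers too. The last assertion follows from Proposition~\ref{prop:higgs}.
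\end{proof}

\section{Sections of large height}

Here $\cX$ is arbitrary. We use the following identity for traceless quaternions:
\begin{equation}\label{eqn:quat}
2\phi^2w=\tr(\phi w)\,\phi+\phi\,[\phi,w].
\end{equation}
A section $\phi$ of $W(G)$ lifts along a deformation $\alpha\in H^1(W)$ exactly when $[\phi,\alpha]=0$ in $H^1(W(G))$.

\begin{prop}\label{prop:vanish}
Fix a divisor $G$ on $F$. For $d\gg0$, the general member of every component $\Sigma\subset\Sec_d$ satisfies
$$H^0(W(G))=H^2(W(-G))=0.$$
\end{prop}

\begin{proof}
By duality it suffices to treat $H^0$, and we may enlarge $G$ so that $H^1(\cO_F(G))=0$. `Bounded' will mean bounded independently of $d$ and $\Sigma$. By Proposition~\ref{prop:higgs} we have $h^1(W)\le n+c$. So if $\Sigma'\subset\Sigma$ has bounded codimension, its general tangent space $T'$ has bounded codimension in $H^1(W)$.

Let $\Gamma$ range over the normalizations of the components of members of $|2G|$. We claim that, for the general member of $\Sigma$, the line subbundles of all the pullbacks $W_\Gamma$ have degree bounded above. For $\Gamma=D$ this holds because $W/W'$ and $W'/W(-D)$ are line bundles of fixed degree on $D$ and $\tD$.

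If the claim fails, we can fix one curve $\Gamma\neq D$ and a subvariety $\Sigma'$ of bounded codimension, such that along $\Sigma'$ there is a line subbundle $\Lambda\subset W_\Gamma$ of degree $l\gg0$. It is isotropic for the trace form. It is the only line subbundle of positive degree, since distinct isotropic lines pair nontrivially. So it deforms along $\Sigma'$, and $T'$ maps to zero in $H^1(\cHom(\Lambda,W_\Gamma/\Lambda))$.

Put $L=W_\Gamma/\Lambda^\perp$. The map $W_\Gamma\ra W_\Gamma^\vee$ has bounded colength, so $\deg L+l$ and $\deg(\Lambda^\perp/\Lambda)$ are bounded. The bracket embeds $L$ in $\cHom(\Lambda,\Lambda^\perp/\Lambda)$ with bounded colength, and $\cHom(\Lambda,L)$ has no sections. Hence $H^1(L)\ra H^1(\cHom(\Lambda,W_\Gamma/\Lambda))$ has bounded kernel, and $H^1(W)\ra H^1(L)$ has bounded rank. But the cokernel of this last map has dimension at most $h^2(W(-\bar\Gamma))$, where $\bar\Gamma\subset F$ is the image of $\Gamma$. This is bounded by Proposition~\ref{prop:higgs}, whereas $h^1(L)$ grows with $l$. The claim follows.

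Now suppose that the general member has a nonzero $\phi\in H^0(W(G))$. It lifts along every tangent vector $\alpha$ to $\Sigma$. By \eqref{eqn:quat}, $\phi^2\alpha=0$ in $H^1(W(2G))$. If $\Delta\in|2G|$ is the divisor of $\phi^2$, this gives $h^0(W(2G)|_\Delta)\ge\dim\Sigma\ge n$. Filter $\cO_\Delta$ by line bundles on its reduced components. The claim then bounds $h^0(W(2G)|_\Delta)$, hence $n$.
\end{proof}

Corollary~\ref{coro:birational} thus applies in all cases of Theorem~\ref{theo:main}; in case (a) we have $c=0$. This proves that $\dim\Sigma=d+2$.

\begin{coro}\label{coro:AJ}
For $d\gg0$, the map $\AJ$ is dominant on each component of $\Sec_d$. For every $d$, the map $\sa$ is, up to translation, the composition of $\AJ$ with a homomorphism having finite kernel.
\end{coro}

\begin{proof}
The construction of $E_\sigma$ applies to the tautological point over the smooth locus $\cX^\circ$ of $\pi$. So $\sa(E_\sigma)$ is the pullback by $\sigma$ of a line bundle on $\cX^\circ\times_{\bP^1}\tD$. A divisor representing it gives a cycle of codimension two on $\cX\times\tD$. This induces a homomorphism $\beta:\IJ(\cX)\ra\JJ(\tD)$, with $\sa=\beta\circ\AJ$ up to translation.

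The differential of $\sa$ is a nonzero multiple of $H^1(W)\ra H^1(W/W')$. Here $W/W'$ is the anti-invariant part of $\cO_{\tD}$, so the target has dimension $h-5=\dim\IJ(\cX)$. The cokernel lies in $H^2(W')=H^0(W(K+D))^\vee$, which vanishes for $d\gg0$. As there are sections of arbitrarily large height, both assertions follow.
\end{proof}

\section{Restriction to curves}

Let $\Gamma\neq D$ be a smooth curve in $F$. Put $Z=D\cap\Gamma$ and $r=\deg Z$. A \emph{parabolic bundle} is a rank two bundle $V$ on $\Gamma$ with a line subbundle of $V|_Z$, called the flag. By Tsen's theorem and the local form of $A$, the algebra $A|_\Gamma$ is the endomorphism algebra of a parabolic bundle. So locally free $A|_\Gamma$-modules of rank one correspond to parabolic bundles, and $W|_\Gamma$ is the bundle of traceless endomorphisms preserving the flag.

The parabolic bundles of a given degree form a smooth irreducible stack. We call one \emph{simple} if $H^0(W|_\Gamma)=0$, and \emph{rigid} if $H^1(W|_\Gamma)=0$. Where $H^2(W(-\Gamma))=0$, the space $M$ is smooth and the restricted family is versal among bundles of fixed determinant.

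\begin{prop}\label{prop:rational}
Suppose $\Gamma\simeq\bP^1$.
\begin{enumerate}
\item The general parabolic bundle of each degree is rigid if $r\le3$, and simple if $r\ge3$. If $r=1$ it has $W|_\Gamma\simeq\cO^2\oplus\cO(-1)$.
\item If $Z$ is reduced, every non-simple bundle is decomposable. If $Z$ is reduced apart from at most one double point, there are only countably many non-simple bundles.
\end{enumerate}
\end{prop}

\begin{proof}
Up to twist, the general $V$ is $\cO^2$ or $\cO\oplus\cO(1)$. In the first case, flags are maps $Z\ra\bP^1$, acted on by $\mathrm{PGL}_2$. In the second, general flags are elements of $H^0(\cO_Z(1))$, acted on by scalars and by translations from $H^0(\cO(1))$. For $r\le3$ both actions have a dense orbit, which gives rigidity. The case $r=1$ is read off from this description. For $r=3$ we have $\chi(W|_\Gamma)=0$, so rigid bundles are simple. They remain simple when $Z$ is enlarged.

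An indecomposable bundle that is not simple has a nonzero nilpotent endomorphism $V/L\ra L$. This vanishes on the union $Z_1$ of the components of $Z$ where the flag is transverse to $L$. So $\deg\cHom(V/L,L)\ge\deg Z_1$, and $L$ has a complement containing the flag along $Z_1$. If $Z$ is reduced, this decomposes the bundle. A double point outside $Z_1$ contributes one scalar, which can be rescaled to $0$ or $1$.
\end{proof}

When $Z$ is reduced we use stability for the parabolic weights $(0,\frac12)$. Semistability means that every isotropic line subbundle of $W|_\Gamma$ has degree at most $-r/2$. From now on, $T$ is a smooth projective model of $\Sigma$ with a morphism to $M$.

\begin{prop}\label{prop:big}
Let $|G|$ be a base point free linear series with irreducible general member and $D\cdot G$ positive and even. A locally free module is semistable on the general member of $|G|$.

Suppose that the general member of $\Sigma$ is simple on general curves $\Gamma_1,\dots,\Gamma_k\in|G|$, and that $H^1(W)\ra\bigoplus H^1(W|_{\Gamma_i})$ is injective. Then $\mu(G)$ is big on $T$.
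\end{prop}

\begin{proof}
The generic member of a general pencil in $|G|$ has function field $\bC(F)$. A destabilizing line is unique, so it would be defined over this field. It would give a nilpotent element of a division algebra. For the same reason, a strictly semistable restriction has two lines of maximal slope, and so is decomposable. Thus the restriction is stable if it is simple.

The locus in $F\times T$ where $\cE$ is not locally free has dimension less than $\dim T$. So for general $\Gamma$ we get a family of parabolic bundles outside codimension two in $T$. Let $\nu:\hat\Gamma\ra\Gamma$ be a double cover branched at $Z$. Let $\hat V\subset\nu^*V$ consist of the sections whose values at the ramification points lie in the flag. Its determinant is constant. The bundle $\nu_*\cEnd(\hat V)$ is the sum of $\cW|_\Gamma$ and a fixed twist of $\cW'|_\Gamma$, whence
$$-\lambda(\cEnd\hat V)=2\mu(G).$$
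Generalized theta functions are sections of multiples of this class, defined for all bundles, and they define a finite morphism on the moduli space of semistable bundles \cite{DN,Fal}. Their pullbacks extend to $T$. If $V$ is parabolically stable then $\hat V$ is polystable. It has finitely many equivariant structures up to isomorphism, so it determines $V$ up to finite ambiguity. Hence the theta functions of $\Gamma_1,\dots,\Gamma_k$ together define a generically finite map on $T$.
\end{proof}

\section{Singularities of moduli spaces}
\label{sect:sing}

This section is needed only for case (c) with $h=14$ or $16$.

\begin{prop}\label{prop:sing}
Suppose that $S=\bP^2$ and $D$ is a sextic, or that $S=\bP^1\times\bP^1$ and $D$ has bidegree $(5,4)$. For $n\gg0$, the scheme $M$ is a normal local complete intersection of dimension $n$ with canonical singularities.
\end{prop}

In both cases $c\le2$. For $s\neq0$ in $H^0(\cO_S(H))$, the curve $s=0$ is empty or smooth, and it meets $D$ in a scheme of length at most four.

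For a germ $(Z,z)$ put $\delta(Z)=\sup_m\dim Z_m/(m+1)$, where $Z_m$ is the germ of the $m$th jet scheme at the constant jet. If $Z$ lies in a smooth germ $Y$, its log canonical threshold is $\lct(Z)=\dim Y-\delta(Z)$ \cite{Mus02}. We use four facts:
\begin{itemize}
\item[(i)] $\lct(Z)$ is at least the codimension of the tangent space of $Z$, and at least $1/m$ if the ideal of $Z$ contains a function of order $m$;
\item[(ii)] for a morphism $Z\ra Z'$ with fiber $Z''$ we have $\delta(Z)\le\delta(Z')+\delta(Z'')$, as jet schemes commute with taking fibers;
\item[(iii)] for morphisms $Z\ra Y$ and $Y'\ra Y$ with $Y,Y'$ smooth,
$$\dim Y-\delta(Z)\ge\dim Y'-\delta(Z\times_YY'),$$
by (ii) applied to the difference of the two maps in coordinates on $Y$;
\item[(iv)] a cone defined by forms of degree at most $m$, and of codimension at least $l$, has $\lct\ge l/m$ \cite[\S3]{dFEM}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
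Near a module $E$, let $M$ be cut out by $c$ equations in a smooth $Y$ of dimension $n+c$. Let $Z=\mathrm{Proj}\,\Sym(\Ob)$. It parametrizes modules with a nonzero Higgs field up to scalar. Put $N=3c^2+1$. We shall prove that for $n\gg0$
\begin{equation}\label{eqn:delta}
\dim Y-\delta(Z)\ge N\quad\text{at every point }(E,\phi).
\end{equation}

\emph{Step 1: this suffices} (compare \cite{CM}). Consider $m$-jets of $M$, in a parameter $t$, centered on the support of $\Ob$. Let $e$, with $1\le e\le m+1$, be the order of the ideal of maximal minors of the Jacobian matrix along the jet. This is the Fitting ideal of $\Ob$, which has at most $c$ generators. So the jet lifts to $Z$ modulo $t^{\lceil e/c\rceil}$. By \eqref{eqn:delta} this imposes at least $Ne/c$ conditions in $Y_m$. If $2e\ge m+1$, that is more than $c(m+1)$.

If $2e\le m$, fix the jet modulo $t^{e+1}$ and choose a minor of order $e$. Suppose two solutions differ only in the corresponding $c$ coordinates, by $v\equiv0\bmod t^{e+1}$. Taylor's formula and Cramer's rule give $t^ev\equiv O(v^2)\bmod t^{m+1}$, so $v\equiv0\bmod t^{m+1-e}$. This gives $c(m-2e)$ further conditions, and again the total exceeds $c(m+1)$.

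Since $M_m\subset Y_m$ is defined by $c(m+1)$ equations, none of its components lies over the support of $\Ob$. That support has codimension at least $N\ge c+2$ in $Y$. So $M$ is a normal local complete intersection whose jet schemes are locally irreducible. By \cite{Mus01} such a variety has rational singularities. Being Gorenstein, they are canonical.

\smallskip
Put $P=E^{\vee\vee}$ and $Q=P/E$. We prove \eqref{eqn:delta} first when the length of $Q$ is bounded and $n$ is large, and then when that length is large.

\emph{Step 2: bounded length.} It suffices to bound the tangent space of $Z$, and so to bound the space of first order deformations of $E$ along which $\phi$ lifts. The lengths of $\mathcal{E}xt^1_A(E,E)$ and $\cEnd(P)/\cEnd(E)$ are bounded. So we need only bound the kernel of
$$\ad\phi:H^1(W)\ra H^1(W'(K+D)),$$
with $W$ and $W'$ formed from $P$. Up to a twist, $\ad\phi$ is the middle map of the Koszul complex of $\phi\in H^0(W(K+D))$. The ideal $I$ of this section satisfies $fs\in I^2$. So it contains the Jacobian ideal of the reduced curve $fs=0$, and its colength $z$ is bounded. The kernel of the sheaf map is $\cO_S(-K-D)$. The cokernel is an extension of $I(H)$ by the first Koszul homology, which has length $z$. Hence the kernel on $H^1$ has dimension at most $h^1(\cO_S(-K-D))+z+c$.

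\emph{Step 3: a local model.} Let $R=\bC[[x,y]]$. At a point outside $D$, the completion of $A$ is Morita equivalent to $R$. At a point of $D$, its modules are $\bZ/2$-graded $R$-modules, where $x=j$ is odd and $y$ is even. Below, everything is understood to be graded in this second case. In both cases $P=R^2$; in the second it has one generator of each parity. The Higgs field becomes a traceless endomorphism $\phi$ of $R^2$ preserving $E$. In the second case we divide it by $x$, which makes it odd. Then $\phi^2=s$ up to a unit, and for suitable coordinates $s(0,y)$ has order at most four.

Keep $Q$ fixed as a $\bC[[x]]$-module, and vary both the action of $y$ and the images of the two generators of $P$. Doing this at each point of the support of $Q$ gives a family of submodules of $P$ over a smooth germ $Y'$. Let $Y'^\phi\subset Y'$ be the subscheme where the submodule is preserved by $\phi$. Higgs fields of submodules extend to $P$, so (ii) and (iii) give
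$$\dim Y-\delta(Z)\ge\lct(Y'^\phi)-c.$$

Let $L\subset L'$ be $\phi$-invariant $\bC[[y]]$-lattices in $\bar P=P/xP$, with $L'/L$ of length $k>0$. In the smooth Quot scheme of $L'$, consider the germ at $L$ of the scheme of $\phi$-invariant sublattices. We claim:
\begin{equation}\label{eqn:step}
\text{its ideal contains a function of order}\le4,\text{ and }\lct\ge k/100.
\end{equation}
For the first assertion, we may shrink $L'$ until there is no invariant lattice strictly between $L$ and $L'$. Write $\phi=\left(\begin{smallmatrix}a&b\\b'&-a\end{smallmatrix}\right)$ on $L'$, so that $a^2+bb'$ has order at most four.
\begin{itemize}
\item Outside $D$ we have $k=1$. The quotient at $y=z$ given by the covector $(1,w)$ is invariant when $b'(z)w^2+2a(z)w-b(z)=0$. One of $a,b,b'$ has order at most two.
\item On $D$ we have $a=0$. If $s$ vanishes at the point, then $k=1$ and the equation is $b(z)=0$ or $b'(z)=0$. Otherwise $k=2$, and the equation says that the even and odd parts have the same support.
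\end{itemize}
For the second assertion, the tangent space consists of the $\phi$-linear elements of $\Hom(L,L'/L)$. There is a vector $v$ such that $v$ and $\phi v$ span a sublattice of $L$ of colength at most four; on $D$, either homogeneous basis vector will do. The $\phi$-linear maps killing $v$ form a space of dimension at most $8$. So the tangent space has dimension at most $k+8$ out of $2k$ outside $D$, and at most $k/2+8$ out of $k$ on $D$. By (i), $\lct\ge\max(1/4,k/2-8)\ge k/100$.

\emph{Step 4: many Jordan blocks.} Write $x^lQ/x^{l+1}Q=\bar P/L_l$, so that $L_0\subset L_1\subset\cdots$. Every endomorphism of $Q/xQ$ preserving the subspaces $L_l/L_0$ lifts to a $\bC[[x]]$-endomorphism of $Q$. Hence $Y'$ maps smoothly to the scheme of flags of lattices, which is a tower of smooth Quot schemes. The subscheme $Y'^\phi$ maps to the invariant flags. By (ii) and \eqref{eqn:step}, $\lct(Y'^\phi)$ is at least one hundredth of the total number of Jordan blocks of $x$ on $Q$. This proves \eqref{eqn:delta} unless that number is bounded.

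\emph{Step 5: a long Jordan block.} In the remaining case, at some point the blocks have sizes $l_1\ge\dots\ge l_k>l_{k+1}=0$, with $k$ bounded and $l_1$ large. Let $e_1,\dots,e_k$ be generators of the blocks. Given $N'$, if $l_1$ is large enough there is an index $\nu$ with
$$l:=l_\nu-l_{\nu+1}\ge4(l'+N'),\qquad l':=l_1-l_\nu.$$
The module $Q'=x^{l_{\nu+1}}Q/x^{l_\nu}Q$ is a quotient of $P$, and is free of rank $\nu$ over $\bC[x]/(x^l)$. Describe it by the matrix $B(x)$ of $y$ and the images $v(x)$ of the generators of $P$.

Choose general constant matrices $B_1,v_1$ of the same shapes. Let $g$ be an even polynomial in $x$, of degree less than $l$ and divisible by $x^{l'}$. Then $gB_1$, acting on $e_1,\dots,e_\nu$ and killing the other $e_i$, is a well-defined endomorphism of $Q$. Adding $(gB_1,gv_1)$ therefore maps the germ at zero of the space of such $g$ to $Y'$. It deforms $Q'$ to $(B+gB_1,v+gv_1)$.

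If $\phi$ acts on the deformation of $Q$, it acts on that of $Q'$. Apply \eqref{eqn:step} to the quotient $Q'/xQ'$ of $\bar P$. One of the equations expressing invariance of $(B(x)+zB_1,v(x)+zv_1)$ then has order at most four in $z$ when $x=0$. By Weierstrass preparation, we may take it to be a monic polynomial $\Pi(x,z)$ of degree at most four in $z$. So the preimage of $Y'^\phi$ satisfies
$$\Pi(x,g(x))\equiv0\pmod{x^l}.$$
These equations have degree at most four in the coefficients of $g$. Any solution agrees to order $l/4$ with one of the Puiseux roots of $\Pi$. So the solutions have codimension at least $N'/2-1$. After homogenizing, the solutions at infinity satisfy $g^4\equiv0\bmod x^l$, and obey the same bound. By (iii) and (iv), $\lct(Y'^\phi)\ge(N'-2)/8$. Taking $N'$ large proves \eqref{eqn:delta}.
\end{proof}

\section{Sections of fibrations of height twelve}

Here $F=\bP^1\times\bP^1$. Let $q:F\ra\bP^1$ be the second ruling. We call its fibers $\ell$ \emph{lines}; they satisfy $D\cdot\ell=3$. Over a line transverse to $D$, there are four ways to divide the six points of $\tD$ into two triples exchanged by $\iota$. By Recillas \cite{Rec}, these partitions form a connected tetragonal curve $C$ of genus seven whose Jacobian is the Prym variety of $\tD\ra D$, that is, $\IJ(\cX)$. It is the curve of \cite{HT14}.

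\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
The divisor $H+2\ell$ is not effective. So $H^2(W(-\ell))=0$ by Proposition~\ref{prop:higgs}, and restriction to each line is versal. By Proposition~\ref{prop:rational}, the general $E\in\Sigma$ is rigid on a general line and on all lines tangent to $D$. Thus $q_*W=0$, and $R^1q_*W$ is a torsion sheaf of length $n$. It is supported at the \emph{jumping lines}, where $E$ is not rigid.

On a jumping line, $E|_\ell=L_+\oplus L_-$ is decomposable, and
$$W|_\ell=\cO\oplus\cO(k)\oplus\cO(-3-k),\qquad k\ge-1.$$
In a versal family this occurs in codimension $k+2$. So for general $E$ only $k=-1$ occurs. We label the summands so that
$$\cHom(L_-,L_+)=\cO(-1),\qquad\cHom(L_+,L_-)=\cO(-2).$$
The versal deformation is then the family of extensions of $L_+$ by $L_-$, with one parameter $x$. Its other members are rigid. The divisor $x=0$ in $\Sigma\times\bP^1$ is smooth by versality, hence \'etale over the general point of $\Sigma$. So for general $E$, the function $x$ is a local coordinate on $\bP^1$ at each jumping line. Locally $R^1q_*W=\cO/(x)$, so there are exactly $n$ jumping lines $\ell_1,\dots,\ell_n$.

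The supports of $L_\pm/L_\pm J$ divide the six points over $\ell_i$ into two triples, giving a point of $C$. This point determines $L_+$ and $L_-$. Indeed, it specifies which flags lie in each summand. The sum of the degrees is fixed by $d$, and the parabolic degrees differ by $\frac12$; by parity there is only one solution. We obtain a rational map $\Sigma\dashrightarrow\Sym^n(C)$.

Let $R$ be the kernel of the map from $E$ to the sum of the $n$ sheaves $L_-$. Since $x$ is a local coordinate, $R|_{\ell_i}$ is the nonsplit extension of $L_+$ by $L_-$. So $R$ is rigid and simple on every line. Moreover $\Hom(R|_{\ell_i},L_+)=\bC$, and $E(-\sum\ell_i)$ is the kernel of the map from $R$ to the sum of the sheaves $L_+$.

Let $R'$ arise in the same way from a general member of any component of $\Sec_d$. Then $c_1(R')=c_1(R)$. A rigid parabolic bundle is determined by its degree, so $R$ and $R'$ are isomorphic on every line. Hence $q_*\cHom(R,R')$ is a line bundle, and $R'$ is the twist of $R$ by its pullback. Comparing Chern classes gives $R'\simeq R$.

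Thus the point of $\Sym^n(C)$ determines $E$, and hence the section, on a dense open subset of all of $\Sec_d$. Every component has dimension $n$, and $\Sym^n(C)$ is irreducible of dimension $n$. The result follows.
\end{proof}

\begin{rema}
For generic $\cX$ of height twelve, every $n\ge0$ occurs. The cases $n\le3$ appear in \cite{HT14}, and the families with $n=2,3$ cover $\cX$. Attaching a general conic in a fiber to a free section, and smoothing, raises $n$ by two.
\end{rema}

\section{Sections of fibrations of larger height}
\label{sect:larger}

We complete the proof of Theorem~\ref{theo:main}, assuming (b) or (c). Suppose first that $(e,m)$ is $(1,1)$, $(1,2)$ or $(2,0)$. Then the general member of $\Sigma$ satisfies
\begin{equation}\label{eqn:xi}
H^2(W(-\xi))=0.
\end{equation}
In case (c) this is Proposition~\ref{prop:vanish}. In case (b) it follows from Propositions~\ref{prop:higgs} and~\ref{prop:vg}, since $2\xi$ is a fixed part of $|H+2\xi|$. By Proposition~\ref{prop:rational}, the restriction to $\xi$ is rigid.

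\subsection*{Height fourteen}
Let $b:F\ra\bP^2$ contract $\xi$. It maps $D$ isomorphically onto a sextic, and $A'=(b_*A)^{\vee\vee}$ is a maximal order ramified there. Let $M'$ be the moduli scheme of $A'$-modules. Define $\Sigma\dashrightarrow M'$ by $E\mapsto E'=(b_*E)^{\vee\vee}$.

For general $E$ we have $W|_\xi=\cO^2\oplus\cO(-1)$. So $W\simeq\cO^2\oplus\cO(\xi)$ on the formal neighborhood of $\xi$. Hence $b_*W$ is locally free and $R^1b_*W=0$, and $E'$ has the same invariant $n$ as $E$.

Two general members $E_1,E_2$ have isomorphic restrictions to $\xi$, so $\cHom(E_1,E_2)|_\xi=\cO^3\oplus\cO(-1)$. Twisting by $\cO(k\xi)$ with $k>0$ leaves no sections. So an isomorphism $E_1\simeq E_2$ away from $\xi$ has no pole along $\xi$, and neither does its inverse. Thus our map is generically injective.

In case (b), $M'$ is smooth of dimension $n$ by Propositions~\ref{prop:higgs} and~\ref{prop:vg}, because the sextic pulls back to $D+\xi$. In case (c) it has dimension $n$ and canonical singularities by Proposition~\ref{prop:sing}. So $\Sigma$ is birational to a component of $M'$.

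On $\bP^2$ we have $H=0$. By Proposition~\ref{prop:canonical}, the canonical class of this component is the pullback by $\sa$ of an ample $\bQ$-divisor. Its Kodaira dimension is therefore the dimension of its image under $\sa$. The general fiber has canonical singularities and torsion canonical class, so its components have Kodaira dimension zero.

Finally, the line bundles $\sa(E)$ and $\sa(E')$ agree away from the two points of $\tD$ over $D\cap\xi$. Their difference takes countably many values, so it is generically constant. Corollary~\ref{coro:AJ} now gives Theorem~\ref{theo:main}(2).

\subsection*{Height sixteen}
Here $F=\bP^1\times\bP^1$, and $H$ is the class of a line $\ell$, that is, a fiber of the second ruling $q$. We have $D\cdot\ell=4$. By Propositions~\ref{prop:vg} and~\ref{prop:sing}, $K_T-\cK$ is effective. So by Proposition~\ref{prop:canonical} it suffices to show that $\mu(\ell)$ is big. We show that the general $E$ is simple on every line. Then $q_*W=0$ and $R^1q_*W$ is a line bundle. Elements of $H^1(W)=H^0(R^1q_*W)$ are detected on general lines, and Proposition~\ref{prop:big} applies.

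Suppose that $H^2(W(-\ell))=0$ for general $E$, as holds in case (c). Restriction to each line is then versal. On a line transverse to $D$ there are countably many non-simple bundles. Each has $h^1=h^0+1\ge2$, so they occur in codimension at least two. On each of the finitely many tangent lines the general bundle is simple. The assertion follows.

It remains to treat case (b) when $H^2(W(-\ell))\neq0$ for general $E$. Now $q|_D$ is simply branched, with at most one ramification point on each line. We have $q_*W=0$. Otherwise a quadratic extension of $\bC(\bP^1)$ would split $A$, and $\tD$ would be induced by a double cover of $\bP^1$. This is impossible, as $\tD\ra D$ is \'etale and every line meets $D$ transversally somewhere.

Since $H^2(W)=0\neq H^2(W(-\ell))$, we get $R^1q_*W=\cO(-1)\oplus\tau$ with $\tau$ torsion. We must show that $\tau=0$. The space $H^1(W)=H^0(\tau)$ restricts to zero on a general line. So the general members of $\Sigma$ are isomorphic to each other over the generic point of the base of $q$.

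Take $0\neq\phi\in H^0(W'(K+D+\ell))$, and write $\phi^2=fs$, with $s$ a binary cubic. On the generic line $\phi$ is unique up to scalar, so the square class of $s$ is independent of $E$. By Proposition~\ref{prop:vg}, $s$ has no square factor. Hence its three zeros are independent of $E$. For $\alpha\in H^1(W)$ we have $[\phi,\alpha]=0$, because $E$ is general. Also $\tr(\phi\alpha)$ lies in $H^1(\cO_F(K+\ell))=0$. Dividing \eqref{eqn:quat} by $f$ gives $s\alpha=0$. So $\tau$ is supported at these three fixed lines.

If $\tau\neq0$ at one of them, the general $E$ is not simple there. Its restriction is then constant, by Proposition~\ref{prop:rational}(2). So $H^1(W)$ restricts to zero on that line, which contradicts $\tau\neq0$.

\subsection*{Height at least eighteen}
Now $H$ is big and base point free. We claim that $H^1(W(-jH))=0$ for general $E$ and $j\gg0$. This is clear if $H$ is ample. Otherwise $H$ defines the contraction $b$ of $\xi$, and by duality we need $R^1b_*(W^\vee(K))=0$. By the theorem on formal functions, this holds if $H^0(W(k\xi)|_\xi)=0$ for all $k>0$. By \eqref{eqn:xi} the restriction to $\xi$ is rigid. So $W|_\xi$ is $\cO\oplus\cO(-1)^2$ when $\xi^2=-1$, and is $\cO^3$ or $\cO(1)\oplus\cO\oplus\cO(-1)$ when $\xi^2=-2$. The claim follows.

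Proposition~\ref{prop:big}, with $G=jH$ and $j$ even, shows that $\mu(H)$ is big. In case (b) the space $M$ is smooth, and Proposition~\ref{prop:canonical} finishes the proof.

In case (c), the pullback of $\Ob$ to $T$ is a torsion sheaf. Let $\Phi$ be its divisor. The Kodaira--Spencer map from the tangent bundle of $T$ to $R^1\pr_*\cW$ is generically an isomorphism, and the target has first Chern class $\Phi-\cK$. So $K_T-\cK+\Phi$ is effective. By Proposition~\ref{prop:canonical}, the next statement implies that $K_T$ is big, and completes the proof of Theorem~\ref{theo:main}.

\begin{prop}
For $d\gg0$, the class $\frac18\mu(H)-\Phi$ is pseudoeffective.
\end{prop}

\begin{proof}
Fix a large integer $j\ge64c$, independent of $d$. Let $\Gamma\in|4jH|$ be general, of genus $g$, and put $L=\cO_\Gamma(K+D+jH)$ and $r=D\cdot\Gamma$. Then
$$g=8j^2H^2+O(j),\qquad\deg L=4j^2H^2+O(j).$$

We first show that $H^0(W\otimes L)=0$ for general $E$. By Proposition~\ref{prop:vanish}, $H^1(W)\ra H^1(W|_\Gamma)$ is surjective for $d\gg0$. So a nonzero section $\phi$ of $W\otimes L$ would induce the zero map
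$$\ad\phi:H^1(W|_\Gamma)\ra H^1(W\otimes L).$$
Then $h^1(W\otimes L)=h^1(L'')$, where $L''$ is the cokernel of $\ad\phi$ modulo torsion. This is the image of $\tr(\phi\,\cdot):W\otimes L\ra L^2$.

Let $L'^{-1}\subset W|_\Gamma$ be the subbundle spanned by $\phi$. We have $\deg L'\ge0$: either the trace form gives a nonzero section of $L'^2$, or the line is isotropic and we use semistability. As $W'\supset W(-D)$, the sheaf $L''$ contains $L\otimes L'(-D)$. So $h^1(L'')\le g+r$. Riemann--Roch now gives
$$3(g-1)+r-3\deg L\le g+r,$$
which is false for $j$ large.

A divisor is pseudoeffective if it has nonnegative degree on every curve moving in a covering family \cite{BDPP}. Let $B\ra T$ be the normalization of a general member of such a family. By Tsen's theorem it carries a family of modules. This is locally free outside finitely many points of $F\times B$, and we choose $\Gamma$ to avoid them. Consider the sheaf
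$$\mathcal R=R^1\pr_*(W\otimes L)$$
on $B$. The zeroth direct image vanishes, so $\deg\mathcal R=4j\,\mu(H)\cdot B$.

For general $x\in F$, the degree zero bundle $W|_{x\times B}$ is semistable. Otherwise its Harder--Narasimhan filtration would give an isotropic line over $\bC(F\times B)$. Specializing to a general point of $B$, this would split $A$. Adding poles to $L$ at many general points $x_i\in\Gamma$ presents $\mathcal R$ as a quotient of $\bigoplus W|_{x_i\times B}$. So $\mathcal R$ modulo torsion has nonnegative degree, and
\begin{equation}\label{eqn:upper}
\mathrm{length}(\mathcal R_{\mathrm{tors}})\le4j\,\mu(H)\cdot B.
\end{equation}

Suppose that $\Ob|_B$ has length $l>0$ at a point with local parameter $t$. It has at most $c$ generators, hence a cyclic quotient of length $l'\ge l/c$. By duality this is a Higgs field $\phi$ over $\bC[t]/(t^{l'})$ that is nonzero modulo $t$. There are finitely many such points, so we may assume that $\phi|_\Gamma$ is nonzero modulo $t$.

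Multiplying $\phi$ by $H^0(\cO_F(jH))$ gives a free $\bC[t]/(t^{l'})$-module of sections of $W\otimes L$. Its rank is $h^0(\cO_F(jH))\ge j^2/2$. These sections lie in $\mathrm{Tor}_1(\mathcal R,\cO_B/(t^{l'}))$, so $\mathcal R$ has torsion of length at least $j^2l/(2c)$ at this point. The total length of $\Ob|_B$ is at least $\Phi\cdot B$. With \eqref{eqn:upper} we obtain
$$\Phi\cdot B\le\frac{8c}{j}\,\mu(H)\cdot B\le\frac18\,\mu(H)\cdot B,$$
as required.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[ABB14]{ABB} A.~Auel, M.~Bernardara, and M.~Bolognesi. Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems. \emph{J. Math. Pures Appl.} 102, 2014.

\bibitem[AM72]{AM} M.~Artin and D.~Mumford. Some elementary examples of unirational varieties which are not rational. \emph{Proc. London Math. Soc.} 25, 1972.

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. \emph{J. Algebraic Geom.} 22, 2013.

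\bibitem[Bea09]{Bea} A.~Beauville. On the Brauer group of Enriques surfaces. \emph{Math. Res. Lett.} 16, 2009.

\bibitem[Cas15]{Cas} C.~Casagrande. Rank 2 quasiparabolic vector bundles on $\bP^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics. \emph{Math. Z.} 280, 2015.

\bibitem[CM19]{CM} R.~Cluckers and M.~Musta\c{t}\u{a}. An invariant detecting rational singularities via the log canonical threshold. Preprint, 2019.

\bibitem[dFEM03]{dFEM} T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}. Bounds for log canonical thresholds with applications to birational rigidity. \emph{Math. Res. Lett.} 10, 2003.

\bibitem[dJS04]{dJS} A.~J.~de Jong and J.~Starr. Cubic fourfolds and spaces of rational curves. \emph{Illinois J. Math.} 48, 2004.

\bibitem[DN89]{DN} J.-M.~Drezet and M.~S.~Narasimhan. Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. \emph{Invent. Math.} 97, 1989.

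\bibitem[Fal93]{Fal} G.~Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.} 2, 1993.

\bibitem[HKT13]{HKT} B.~Hassett, A.~Kresch, and Y.~Tschinkel. On the moduli of degree 4 Del Pezzo surfaces. arXiv:1312.6734.

\bibitem[HKT16]{HKTconic} B.~Hassett, A.~Kresch, and Y.~Tschinkel. Stable rationality and conic bundles. \emph{Math. Ann.} 365, 2016.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Cambridge University Press, second edition, 2010.

\bibitem[HS05]{HS} N.~Hoffmann and U.~Stuhler. Moduli schemes of generically simple Azumaya modules. \emph{Doc. Math.} 10, 2005.

\bibitem[HT12]{HT12} B.~Hassett and Y.~Tschinkel. Spaces of sections of quadric surface fibrations over curves. \emph{Contemp. Math.} 564, 2012.

\bibitem[HT13]{HTembed} B.~Hassett and Y.~Tschinkel. Embedding pointed curves in K3 surfaces. arXiv:1301.7262.

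\bibitem[HT14]{HT14} B.~Hassett and Y.~Tschinkel. Quartic del Pezzo surfaces over function fields of curves. \emph{Cent. Eur. J. Math.} 12, 2014. arXiv:1301.7270.

\bibitem[Kuz08]{Kuz} A.~Kuznetsov. Derived categories of quadric fibrations and intersections of quadrics. \emph{Adv. Math.} 218, 2008.

\bibitem[Li94]{Li} J.~Li. Kodaira dimension of moduli space of vector bundles on surfaces. \emph{Invent. Math.} 115, 1994.

\bibitem[LLPZ24]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, and X.~Zhao. Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds. arXiv:2406.09124.

\bibitem[LT19]{LT} B.~Lehmann and S.~Tanimoto. Classifying sections of del Pezzo fibrations, I. arXiv:1912.04369.

\bibitem[Mus01]{Mus01} M.~Musta\c{t}\u{a}. Jet schemes of locally complete intersection canonical singularities. \emph{Invent. Math.} 145, 2001.

\bibitem[Mus02]{Mus02} M.~Musta\c{t}\u{a}. Singularities of pairs via jet schemes. \emph{J. Amer. Math. Soc.} 15, 2002.

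\bibitem[Rec74]{Rec} S.~Recillas. Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves. \emph{Bol. Soc. Mat. Mexicana} 19, 1974.

\bibitem[Tan26]{Tan} S.~Tanimoto. On Manin's conjecture for quartic del Pezzo fibrations. arXiv:2608.28471.

\bibitem[Voi13]{Voi} C.~Voisin. Abel--Jacobi map, integral Hodge classes and decomposition of the diagonal. \emph{J. Algebraic Geom.} 22, 2013.

\bibitem[Yam14]{Yam} K.~Yamada. Singularities and Kodaira dimension of moduli scheme of stable sheaves on Enriques surfaces. arXiv:1411.7229.

\end{thebibliography}

\end{document}
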